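\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{\large\bf Sharp Rank Thresholds for Entanglement of Assistance and Coherence of Assistance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The entanglement (coherence) of assistance is known to exceed the corresponding convex roof on states of full rank. We determine how much rank is really needed. Our main result is that the largest rank of an entangled $m\otimes n$ state, $2\le m\le n$, whose entanglement of assistance equals its entanglement of formation is $\max\{m-1,\lfloor n/2\rfloor\}$, except for seven pairs $(m,n)$, where it is $m$. This number is also the largest dimension of an entangled equal-entanglement subspace, which was known for $2\otimes n$ and $3\otimes3$ systems. Above rank $m$, equality holds only for a pure state accompanied by local noise. The same conclusion holds above rank $m^2/2$ for every strictly concave function of the Schmidt vector. For arbitrary concave functions, rank above $(m-1)n$ gives a strict inequality. For coherence, we characterize the states on which the inequality is strict for all concave functions, and show that in the entropic case it is strict for every mixed state.
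\end{abstract}

A helper who holds a purification of a mixed state can realize any of its pure state decompositions by measuring and announcing the outcome. The largest average entanglement obtained in this way is the entanglement of assistance $E_a$ \cite{DiV}, and the smallest is the convex roof $E_c$. The coherence of assistance $C_a$ \cite{Chi} and the convex roof $C_c$ are defined in the same way. The choice of measurement matters exactly when $E_c<E_a$, or $C_c<C_a$.

Gour and Guo met the equality $E_c=E_a$ in their study of monogamy, and showed that it depends only on the support of the state \cite{GG}. Ref.~\cite{l1} proves that the $l_1$ coherence of assistance of a mixed state exceeds its $l_1$ coherence. Zhao, Pereira, Ma and Fei treated all quantifiers generated by symmetric concave functions \cite{ZPMF}. They asked whether the inequality is strict for every mixed state, and proved that it is for states of full rank. Most recently, Liu, Zhao, Chen and Sun studied equal-entanglement subspaces, on which all pure states are equally entangled, so that $E_c=E_a$ \cite{LZCS}. They classified these subspaces in $2\otimes n$ and $3\otimes3$ systems.

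Here we find the rank thresholds in all dimensions. We first replace the full rank hypothesis of Ref.~\cite{ZPMF} by optimal conditions, for the same class of functions. Next we show that strict concavity forces a simple form on the states of large rank with $E_c=E_a$. Finally, for the entropy of entanglement, we compute the largest rank of an entangled state with $E_c=E_a$ for every $m$ and $n$. Table~1 lists the consequences for $n\otimes n$ systems.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\hline
Quantifier & Sufficient for $E_c<E_a$ & Source\\
\hline
any concave function & rank $=n^2$ & Ref.~\cite{ZPMF}\\
any concave function & rank $>n^2-n$ & Theorem \ref{all}\\
strictly concave function & rank $>n^2/2$ & Theorem \ref{strict}\\
entropy & rank $>n$ & Theorem \ref{split}\\
entropy & entangled, rank $\ge n$, $n\ne3$ & Theorem \ref{main}\\
\hline
\end{tabular}
\caption{Rank conditions in $n\otimes n$ systems. The bounds in the second, fourth and fifth rows cannot be lowered.}
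\end{table}

\medskip
\noindent{\bf Results}

{\bf Arbitrary concave functions}
Let $\mathfrak F$ be the set of real symmetric concave functions on the probability simplex that vanish at its vertices. Every $f\in\mathfrak F\setminus\{0\}$ is nonnegative, and concavity makes it positive in the interior of the simplex. For a pure state $\psi\in\C^n$, put $C_f(\psi)=f(|\psi_0|^2,\dots,|\psi_{n-1}|^2)$. For a pure state $\psi\in\C^m\otimes\C^n$, let $E_f(\psi)$ be the value of $f$ on its Schmidt vector, that is, on the eigenvalues of its reduced state on $\C^m$. We always assume $2\le m\le n$. Define
\[
E_c(\rho)=\inf\sum_kp_kE_f(\psi_k),\qquad E_a(\rho)=\sup\sum_kp_kE_f(\psi_k),
\]
over all decompositions $\rho=\sum_kp_k|\psi_k\rangle\langle\psi_k|$, and define $C_c$, $C_a$ likewise. We write $R$ for the range of $\rho$ and $r=\dim R$ for its rank.

Our starting point is Theorem 4 of Ref.~\cite{ZPMF}. If a nonnegative function $F$ on pure states has the same average over all decompositions of $\rho$, then there is an operator $Q\ge0$ on $R$ with
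\begin{equation}\label{Q}
F(\psi)=\langle\psi|Q|\psi\rangle\quad\text{for all unit vectors }\psi\in R.
\end{equation}
Conversely, (\ref{Q}) makes every average equal to $\tr Q\rho$.

\begin{theorem}\label{all}
(i) A state $\rho$ on $\C^n$ satisfies $C_c(\rho)<C_a(\rho)$ for every $f\in\mathfrak F\setminus\{0\}$ if and only if its range contains a reference basis vector and all its diagonal entries are positive.

(ii) An $m\otimes n$ state of rank $r>(m-1)n$ satisfies $E_c(\rho)<E_a(\rho)$ for every $f\in\mathfrak F\setminus\{0\}$. This is false for $r=(m-1)n$.
\end{theorem}

All proofs that are not given in place can be found in Methods. Theorem \ref{all} contains Corollaries 2 and 3 of Ref.~\cite{ZPMF}. In every dimension, the condition in (i) is already met by some states of rank two.

{\bf Strictly concave functions and split states}
One family of mixed states has $E_c=E_a$ for an evident reason.

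{\sf [Definition 1]} An $m\otimes n$ state of rank $r$ is called split if
\[
\rho=(I\otimes V)\big(|\varphi\rangle\langle\varphi|\otimes\tau\big)(I\otimes V)^\dagger,
\]
where $\varphi\in\C^m\otimes\C^s$ is a pure state of Schmidt rank $s$, $\tau$ is a full rank state on $\C^r$, and $V:\C^s\otimes\C^r\to\C^n$ is an isometry.

All the noise in a split state belongs to the second party. The pure states in its range have the Schmidt vector of $\varphi$, so $E_c=E_a$ for every $f$. Since $V$ is an isometry,
\begin{equation}\label{rs}
rs\le n.
\end{equation}

\begin{theorem}\label{strict}
Let $f\in\mathfrak F$ be strictly concave. An $m\otimes n$ state of rank $r>m^2/2$ satisfies $E_c(\rho)=E_a(\rho)$ if and only if it is split. For the concurrence $f(p)=\sqrt{2(1-\sum_ip_i^2)}$ and $n\ge m\lfloor m^2/2\rfloor$, there is a state of rank $\lfloor m^2/2\rfloor$ that satisfies $E_c=E_a$ and is not split.
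\end{theorem}

The proof shows that the partial trace has linear fibers on $R$, and then finds a topological obstruction to large fibers. Linear fibers play a similar role in the theory of quadratic maps between spheres \cite{Yiu}. Our extremal example comes from the Hopf construction in that theory.

{\bf Entanglement of formation and entanglement of assistance}
In the rest of this section $f$ is the Shannon entropy, so that $E_c$ is the entanglement of formation.

{\sf [Definition 2]} A subspace of $\C^m\otimes\C^n$ is called isospectral if all its unit vectors have the same Schmidt vector, up to order.

\begin{lemma}\label{iso}
For the entropy, $E_c(\rho)=E_a(\rho)$ if and only if the range of $\rho$ is isospectral.
\end{lemma}

This preliminary reduction uses the branching of the logarithm, an idea that Blakaj and Wolf applied to the level sets of the entropy \cite{BW}. It shows that the isospectral subspaces are exactly the equal-entanglement subspaces for the entropy. For these subspaces the threshold $m^2/2$ drops to $m$.

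\begin{theorem}\label{split}
For the entropy, an $m\otimes n$ state of rank $r>m$ satisfies $E_c(\rho)=E_a(\rho)$ if and only if it is split. In particular, $E_c(\rho)<E_a(\rho)$ whenever $r>n$.
\end{theorem}

The product subspace $|0\rangle\otimes\C^n$ shows that the bound $n$ is optimal. Example (c) below shows that $r>m$ cannot be replaced by $r\ge m$ when $n\ge m(m+1)/2$. We now state the main result.

\begin{theorem}\label{main}
Let $N(m,n)$ be the largest rank of an entangled $m\otimes n$ state whose entanglement of assistance equals its entanglement of formation. Then
\[
N(m,n)=\max\{m-1,\lfloor n/2\rfloor\},
\]
except that $N(m,n)=m$ when $(m,n)$ is one of
\begin{equation}\label{exc}
(2,3),\ (3,3),\ (3,4),\ (3,5),\ (4,5),\ (4,6),\ (4,7).
\end{equation}
Equivalently, $N(m,n)$ is the largest dimension of a subspace of $\C^m\otimes\C^n$ on which the entropy of entanglement is a positive constant.
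\end{theorem}

The following isospectral subspaces attain these values. In (c)--(e) we describe a bipartite vector by its coefficient matrix $A:\C^m\to\C^n$, whose Schmidt vector is proportional to the spectrum of $A^\dagger A$. The parameter $u$ runs over $\C^m$, so these three subspaces have dimension $m$.

(a) A split state with $s=2$ can have rank $\lfloor n/2\rfloor$.

(b) The vectors $|0\rangle|u\rangle+|u\rangle|0\rangle$ with $u\in\operatorname{span}\{|1\rangle,\dots,|m-1\rangle\}$ form a subspace of dimension $m-1$ with Schmidt vector $(\frac12,\frac12)$.

(c) The maps $v\mapsto u\otimes v+v\otimes u$ into $\operatorname{Sym}^2\C^m$ have $A^\dagger A=2(\|u\|^2I+uu^\dagger)$. For $m=2$ this covers the pair $(2,3)$.

(d) For $m=3$, the maps $v\mapsto u\wedge v$ into $\Lambda^2\C^3\cong\C^3$ have $A^\dagger A=\|u\|^2I-uu^\dagger$. This covers $(3,n)$ with $n=3,4,5$.

(e) For $m=4$, project $u\wedge v$ onto the five-dimensional orthogonal complement of $e_1\wedge e_2+e_3\wedge e_4$ in $\Lambda^2\C^4$. Then
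\[
A^\dagger A=\|u\|^2I-uu^\dagger-\tfrac12\tilde u\tilde u^\dagger,\qquad \tilde u=(-\bar u_2,\bar u_1,-\bar u_4,\bar u_3)^T.
\]
Since $\tilde u\perp u$ and $\|\tilde u\|=\|u\|$, the Schmidt vector is $(\frac25,\frac25,\frac15,0)$. This covers $(4,n)$ with $n=5,6,7$.

The values $N(2,n)$ and $N(3,3)$, and the examples in those dimensions, agree with the classification in Ref.~\cite{LZCS}. Isospectral subspaces are in particular spaces of matrices of constant rank, and we borrow the use of Chern classes and uniform bundles from the literature on such spaces \cite{Wes,EM}. Constant rank alone does not give Theorem \ref{main} in general, because $2\otimes n$ already contains subspaces of dimension $n-1$ and constant Schmidt rank two \cite{Wes}. The additional obstructions come from the eigenspaces of the largest and the smallest positive eigenvalue of the reduced state.

For coherence, the question of Ref.~\cite{ZPMF} has an affirmative answer in the entropic case.

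\begin{corollary}\label{coh}
For the entropy, $C_c(\rho)<C_a(\rho)$ for every state of rank at least two.
\end{corollary}

Indeed, equality and Lemma \ref{iso} would make $\{\sum_i\psi_i|ii\rangle:\psi\in R\}$ isospectral. But if $r\ge2$, some nonzero vector of $R$ has fewer nonzero coordinates than a generic one.

Corollary \ref{coh} does not extend to all strictly concave $f$. Let $a_0,\dots,a_3$ be qubit states whose Bloch vectors form a regular tetrahedron. For each unit vector $u\in\C^2$, the numbers $\psi_i=\langle a_i|u\rangle/\sqrt2$ satisfy $\sum_i|\psi_i|^2=1$ and $\sum_i|\psi_i|^4=\frac13$. Rank two states with this range therefore have $C_c=C_a$ for the concurrence.

\medskip
\noindent{\bf Discussions}

The rank needed for a gap between assistance and the convex roof depends strongly on the quantifier. For general concave functions it is close to full rank. For the entropy it is at most linear in the local dimension, and Theorem \ref{main} gives its exact value for entangled states in all dimensions. Two questions remain open. We have not classified the isospectral subspaces of dimension at most $m$. Also, Theorem \ref{strict} is shown to be optimal only when $n$ is large compared with $m$, and a smaller threshold may hold when $m=n$.

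\medskip
\noindent{\bf Methods}

For $z=\sum_{ij}z_{ij}|i\rangle|j\rangle\in R$, let $A(z)$ be the $n\times m$ matrix with entries $A(z)_{ji}=z_{ij}$, and put $M(z)=A(z)^\dagger A(z)$. This is the transpose of the reduced operator of $|z\rangle\langle z|$ on $\C^m$, so it depends linearly on $|z\rangle\langle z|$.

The state $\rho$ is split if and only if $M$ is constant on the unit vectors of $R$. One direction is clear. For the other, let $\sum_{i=1}^s\lambda_i|e_i\rangle\langle e_i|$ be the spectral decomposition of the common reduced state, with $\lambda_i>0$, and write $z=\sum_i\sqrt{\lambda_i}\,e_i\otimes V_iz$ with linear maps $V_i:R\to\C^n$. Then $\langle V_jz,V_iz\rangle=\delta_{ij}\|z\|^2$, and polarization gives $V_j^\dagger V_i=\delta_{ij}I$. Hence $V(|i\rangle\otimes z)=V_iz$ is the required isometry.

We use standard properties of characteristic classes \cite{MS,BT}. We write $\PP(L)$ for the space of complex lines in $L$, and $h=c_1(\OO(1))$, so that $H^*(\PP^{a-1};\mathbb Z)=\mathbb Z[h]/(h^a)$. A linear subspace of complex codimension $b$ has normal bundle $\OO(1)^{\oplus b}$.

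\medskip
{\sf Proof of Theorem \ref{all}}
(i) Suppose that $|0\rangle\in R$, that all $\rho_{ii}>0$, and that $C_c(\rho)=C_a(\rho)$. A generic vector of $R$ has no zero coordinate. Subtracting a multiple of $|0\rangle$ and normalizing gives $w\in R$ with probability vector $(0,\mu)$, where all $\mu_i>0$. In (\ref{Q}) we have $Q|0\rangle=0$, because $Q\ge0$ and $C_f(|0\rangle)=0$. Applying (\ref{Q}) to $\sqrt{1-t}\,|0\rangle+\sqrt t\,w$ yields
\[
f(1-t,t\mu)=t\,f(0,\mu),\qquad 0\le t\le1.
\]
The left side is positive for $0<t<1$, so $f(0,\mu)>0$. For $t<1$ close to $1$, the entry $1-t$ is the smallest one, and so $(1-t,t\mu)$ is majorized by $(0,\mu)$. Schur concavity gives $f(1-t,t\mu)\ge f(0,\mu)$, a contradiction.

Conversely, if some $\rho_{ii}=0$, then $f(p)=\min_jp_j$ makes $C_f$ vanish on $R$. If $R$ contains no basis vector, compactness gives $\epsilon>0$ with $1-\max_j|\psi_j|^2\ge\epsilon$ for all unit $\psi\in R$. Then $f(p)=\min\{\epsilon,1-\max_jp_j\}$ makes $C_f$ constant on $R$. Both functions lie in $\mathfrak F\setminus\{0\}$.

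(ii) We use the following theorem \cite{Lov}. If $K\subseteq\C^m\otimes\C^n$ is spanned by product vectors and its largest Schmidt rank is $s$, then $K\subseteq U\otimes\C^n+\C^m\otimes W$ for some subspaces with $\dim U+\dim W=s$.

Suppose $E_c(\rho)=E_a(\rho)$, and let $K$ be the span of the product vectors in $R$. By (\ref{Q}), $Q$ annihilates these vectors, so $E_f$ vanishes on $K$. Since $f$ is positive in the interior, $s\le m-1$. The product vectors of $U^\perp\otimes W^\perp$ form a nonempty projective variety of dimension $m+n-s-2\ge n-1$. The codimension of $R$ is at most $n-1$, so this variety meets $\PP(R)$. This gives a product vector in $R$ that is not in $K$, a contradiction. For sharpness, take $R=\C^{m-1}\otimes\C^n$ and $f(p)=\min_jp_j$. \qed

\medskip
{\sf Proof of Theorem \ref{strict}}
We first collect three topological facts, which will also be used for Theorem \ref{split}.

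\begin{lemma}\label{top}
(a) Let $g:Z\to Y$ be a smooth map. Suppose that every nonempty fiber is a connected submanifold whose tangent spaces are the kernels of $dg$. Then a nonempty fiber of least dimension has trivial real normal bundle.

(b) Suppose that a complex bundle on $\PP^{a-1}$ has total Chern class $(1+h)^b$ with $b\ge1$, and is trivial as a real bundle. Then $a\le2$, and $b$ is even if $a=2$.

(c) Let $Y$ be an oriented manifold of real dimension $d$. If a nonempty linear subspace of $\PP(R)$ is the preimage of a regular value of a smooth map $g:\PP(R)\to Y$, then $g^*$ is nonzero on $H^d(Y;\mathbb R)$.
\end{lemma}

For (a), let $\Sigma=g^{-1}(y)$ have least dimension. The rank of $dg$ is maximal along $\Sigma$, and hence constant near $\Sigma$. By the constant rank theorem, the subspace $dg(T_pZ)\subseteq T_yY$ is locally constant for $p\in\Sigma$, and therefore constant. The differential identifies every normal space with this fixed subspace. For (b), the Pontryagin class $p_1=c_1^2-2c_2=bh^2$ and the Stiefel--Whitney class $w_2=bh\bmod2$ must both vanish. For (c), the Poincar\'e dual of a regular fiber is, up to sign, the pullback of a class in $H^d(Y;\mathbb R)$. The dual of a linear subspace is a nonzero power of $h$. This proves the lemma.

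Let $\hat f(\sigma)=f(\lambda(\sigma))$, where $\lambda(\sigma)$ is the decreasingly ordered spectrum of a state $\sigma$. Recall that $\lambda(\frac{\sigma+\sigma'}2)$ is majorized by $\frac12(\lambda(\sigma)+\lambda(\sigma'))$. If $\hat f(\frac{\sigma+\sigma'}2)=\frac12(\hat f(\sigma)+\hat f(\sigma'))$, symmetry and strict concavity of $f$ force all three spectra to coincide. Strict convexity of the Hilbert--Schmidt norm then gives $\sigma=\sigma'$. Thus $\hat f$ is not affine on any nontrivial segment.

Assume $E_c(\rho)=E_a(\rho)$. For each two-dimensional subspace of $R$, the map $M$ extends to an affine map on the Bloch ball. We claim that this map is either injective or constant. If it is not injective, every interior point $\tau$ lies on a chord along which $M$ is constant. The endpoints of the chord are pure, so by (\ref{Q}) the expectation of $Q$ equals $\hat f(M(\tau))$ at both of them. Hence $\hat f(M(\tau))=\tr Q\tau$ throughout the ball. By the preceding paragraph $M$ is constant there, as claimed.

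Regard $M$ as a smooth map $g$ from $\PP(R)$ to the affine space of Hermitian $m\times m$ matrices of trace one, which has dimension $m^2-1$. By the claim, a fiber of $g$ contains the projective line through any two of its points, and so it is a linear subspace. A nonzero tangent vector in the kernel of $dg$ is tangent to some Bloch sphere. The affine map on that ball is then not injective, so the sphere lies in a fiber. Thus Lemma \ref{top}(a) applies.

Suppose that $\rho$ is not split, so that $g$ is not constant. Let $\PP^{a-1}$ be a fiber of least dimension, and put $b=r-a\ge1$. By Lemma \ref{top}(a) and (b), either $a=1$, or $a=2$ and $b$ is even. The rank of $dg$ along this fiber is $2b$. It cannot equal $m^2-1$, by Lemma \ref{top}(c), since the target is contractible. So $2b\le m^2-2$. If $a=1$, this says $2r\le m^2$. If $a=2$, then $2r\le m^2+2$ and $4$ divides $2r$. Neither $m^2+1$ nor $m^2+2$ is divisible by $4$, so again $2r\le m^2$. This proves the first assertion.

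For the example, let $r=\lfloor m^2/2\rfloor$. For a unit vector $u=(u_0,u')\in\C\oplus\C^{r-1}$, put
\[
q(u)=\big(|u_0|^2-\|u'\|^2,\ 2\bar u_0u'\big)\in\mathbb R^{2r-1}.
\]
This is a unit vector that depends linearly on $|u\rangle\langle u|$. Since $2r-1\le m^2-1$, we can embed $\mathbb R^{2r-1}$ isometrically in the traceless Hermitian $m\times m$ matrices. For small $\epsilon>0$, the linear map $|u\rangle\langle u|\mapsto I/m+\epsilon q(u)$ has a positive definite Choi matrix, so it is a channel. It has a Stinespring isometry into $\C^m\otimes\C^{mr}$. On the range of this isometry the reduced state is not constant, while its purity is always $1/m+\epsilon^2$. Any state with this range has the required properties. \qed

\medskip
{\sf Proof of Lemma \ref{iso}}
Sufficiency is clear. Assume $E_c(\rho)=E_a(\rho)$. For orthonormal $u,w\in R$ and real $t$, put $M_t=M(u+tw)/(1+t^2)$. Any two points of $\PP(R)$ lie in the closure of a curve $[u+tw]$ of this kind, so it suffices to show that the spectrum of $M_t$ is constant. The entries of $M_t$ are rational functions of $t$. By (\ref{Q}), so is its entropy $S(t)$, which we take with natural logarithms.

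The splitting field of the characteristic polynomial of $M_t$ over $\C(t)$ is the field of meromorphic functions on a compact connected Riemann surface $X$. Let $\lambda_1,\dots,\lambda_s$ be the roots that are not identically zero, listed with multiplicity. Lift a short real interval to an arc $\gamma\subset X$ that avoids the ramification points and all zeros and poles of the $\lambda_j$. On $\gamma$ we have $\lambda_j>0$, $\sum_j\lambda_j=1$ and
\[
\sum_j\lambda_j\log\lambda_j=-S.
\]
Given $p\in X$, continue this identity analytically along a path that runs close to $p$, circles it once and returns the same way. The meromorphic functions are unchanged, while $\log\lambda_j$ changes by $2\pi{\rm i}\operatorname{ord}_p\lambda_j$. Therefore
\begin{equation}\label{ord}
\sum_j(\operatorname{ord}_p\lambda_j)\,\lambda_j\equiv0\qquad\text{for every }p\in X.
\end{equation}
Fix $\xi\in\gamma$. The function $H(\eta)=\sum_j\lambda_j(\xi)\log|\lambda_j(\eta)|$ is harmonic away from the zeros and poles, and by (\ref{ord}) its logarithmic singularities cancel. It thus extends to a harmonic function on $X$, which must be constant. For $\eta\in\gamma$, the relative entropy of the probability vector $\lambda(\xi)$ with respect to $\lambda(\eta)$ is $H(\xi)-H(\eta)=0$. So the $\lambda_j$ are constant on $\gamma$, and hence on $X$. \qed

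\medskip
{\sf Proof of Theorem \ref{split}}
By Lemma \ref{iso}, it suffices to prove the following statement for all $m\ge1$. If $r>m$, and an $m\times m$ Hermitian matrix $M(z)$ depends linearly on $|z\rangle\langle z|$ and has the same spectrum for all unit $z\in R$, then $M$ is constant on unit vectors. We use induction on $m$. There is nothing to prove if $M(z)$ is scalar, which includes the case $m=1$.

Otherwise let $\lambda$ be the largest eigenvalue, and $k<m$ its multiplicity. Put $\Psi(z)=\lambda\|z\|^2I-M(z)\ge0$. The kernels $\V_z$ of $\Psi(z)$ form a smooth rank $k$ subbundle $\V$ of the trivial bundle $\C^m$ on $\PP(R)$. We have $c(\V)c(\V^\perp)=1$ modulo $h^r$. The left side has degree at most $m<r$, so the identity holds in $\mathbb Z[h]$. Hence
\begin{equation}\label{cV}
c(\V)=1.
\end{equation}

Consider the manifold $Z=\PP(\V)=\{([z],[v]):v\in\V_z\}$, of real dimension $2(r+k-2)$, and its projection $\pi:Z\to\PP^{m-1}$ to the second factor. For fixed $v$, the Hermitian form $q_v(z)=v^\dagger\Psi(z)v$ on $R$ is positive semidefinite. Its kernel $L_v$ is a linear subspace, and $\pi^{-1}([v])=\PP(L_v)\times\{[v]\}$.

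We check that the kernel of $d\pi$ is tangent to the fibers. Represent a vector in this kernel by a curve $(z(t),v(t))$ with $v(0)=v$, rescaled so that $\dot v(0)=0$. Since $\Psi(z(t))v(t)=0$,
\[
q_v(z(t))=(v-v(t))^\dagger\,\Psi(z(t))\,(v-v(t))=O(t^4).
\]
Since $z(0)\in L_v$, we also have $q_v(z(t))=t^2q_v(\dot z(0))+O(t^3)$. Thus $\dot z(0)\in L_v$, as required.

Choose $v$ with $a=\dim L_v$ positive and as small as possible, and let $\Sigma$ be its fiber. If $a=r$, every vector that lies in one $\V_z$ lies in all of them. Then $\V_z$ is a fixed subspace, and the induction hypothesis on its orthogonal complement finishes the proof.

Suppose instead that $b=r-a\ge1$. The rank of $d\pi$ along $\Sigma$ is $2(r+k-a-1)$, and it is at most $2(m-1)$. Therefore
\begin{equation}\label{a}
a\ge r-m+k\ge2.
\end{equation}
The vertical tangent bundle of $Z\to\PP(R)$ is $\operatorname{Hom}(\C v,\V/\C v)$, and the line $\C v$ is constant on $\Sigma$. So the real normal bundle of $\Sigma$ in $Z$ is isomorphic to $(\V/\C v)\oplus\OO(1)^{\oplus b}$. By (\ref{cV}), this bundle has total Chern class $(1+h)^b$. Lemma \ref{top}(a) and (b) give $a\le2$.

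Now (\ref{a}) forces $a=2$, $k=1$ and $r=m+1$. Then $Z=\PP(R)$, and $d\pi$ has rank $2(m-1)$ along $\Sigma$, so $[v]$ is a regular value. But $\V=\pi^*\OO(-1)$, so (\ref{cV}) gives $\pi^*h=0$. Hence $\pi^*$ vanishes on the top cohomology of $\PP^{m-1}$, which contradicts Lemma \ref{top}(c). This completes the induction. The last assertion of the theorem follows from (\ref{rs}). \qed

\medskip
{\sf Proof of Theorem \ref{main}}
The subspaces (a)--(e) contain no product vectors, so states with these ranges are entangled. This gives the lower bounds. The equivalence of the two descriptions of $N(m,n)$ follows from Lemma \ref{iso}.

For the upper bounds, let $\rho$ be entangled with $E_c(\rho)=E_a(\rho)$. Then $R$ is isospectral, with common Schmidt rank $s\ge2$. If $r>m$, Theorem \ref{split} and (\ref{rs}) give $r\le n/2$. It remains to show that
\[
r=m\quad\text{and}\quad n<2m
\]
can hold only for the pairs (\ref{exc}). We assume these two conditions from now on.

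If $s<m$, the kernel of $A(z)$ cannot be the same for all $z\ne0$. Otherwise $\rho$ would be an $s\otimes n$ state of rank $m>s$. It would be split by Theorem \ref{split}, and (\ref{rs}) would give $n\ge ms\ge2m$.

{\it Step 1: $s\ge m-1$.}
Suppose $s\le m-2$. On $\PP(R)=\PP^{m-1}$, the matrix $A$ defines a holomorphic bundle map $\OO^{\oplus m}\to\OO(1)^{\oplus n}$ of constant rank $s$. Let $\mathcal K$ be its kernel and $\mathcal I$ its image, and write $c_1(\mathcal I)=th$. On any projective line, $\mathcal I$ is a sum of line bundles. Their degrees are at least $0$, since $\mathcal I$ is a quotient of a trivial bundle, and at most $1$, since $\mathcal I\subseteq\OO(1)^{\oplus n}$. So $\mathcal I$ restricts to $\OO(1)^{\oplus t}\oplus\OO^{\oplus(s-t)}$ on every line.

A holomorphic bundle on $\PP^d$ of rank less than $d$, with the same splitting type on all lines, is a direct sum of line bundles \cite[Ch.~I, Theorem 3.2.3]{OSS}. Hence $\mathcal I\cong\OO(1)^{\oplus t}\oplus\OO^{\oplus(s-t)}$ and $c(\mathcal K)=(1+h)^{-t}$. The rank of $\mathcal K$ is $m-s\le m-2$, so $c_{m-1}(\mathcal K)=0$, which forces $t=0$. Then $\OO^{\oplus m}\to\mathcal I\cong\OO^{\oplus s}$ is given by a constant matrix and has constant kernel. This was excluded above.

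{\it Step 2: an injectivity principle.}
Let $\lambda>0$ be the smallest positive eigenvalue of $M(z)$ for unit $z$. Now let $\V$ denote the bundle of its eigenspaces, of rank $k$, and put $Z=\PP(\V)$. Let $x$ and $y$ be the first Chern classes of the line bundles on $Z$ with fibers $\C z$ and $\C v$ at $([z],[v])$. The projective bundle formula gives
\begin{equation}\label{ring}
H^*(Z;\C)=\C[x,y]/(x^m,P),\qquad P=\sum_{i=0}^k(-1)^ic_i(\V)\,y^{k-i}.
\end{equation}

Let $z*v$ be a bilinear map from $R\times\C^m$ to a Hilbert space, and let $B$ be a linear map from that space to $\C^n$. Suppose that the Hermitian form $W(\xi)=\|B\xi\|^2-\lambda\|\xi\|^2$ is nonnegative on all vectors $z*v$, and vanishes on those with $([z],[v])\in Z$. We claim that, for each $([z],[v])\in Z$,
\begin{equation}\label{inj}
B\text{ is injective on }T_{z,v}=z*\C^m+R*v.
\end{equation}
Indeed, let $\xi=z*w+u*v$. Expand $W((z+tu)*(v+tw))\ge0$ and average over the phase of $t\in\C$. The cross terms vanish, leaving
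\[
|t|^2W(\xi)+|t|^4W(u*w)\ge0.
\]
Dividing by $|t|^2$ and letting $t\to0$ gives $\|B\xi\|^2\ge\lambda\|\xi\|^2$, which proves (\ref{inj}).

{\it Step 3: the case $s=m$.}
Apply Step 2 with $z*v=z\otimes v$ and $B(z\otimes v)=A(z)v$. The hypothesis holds because $M(z)\ge\lambda\|z\|^2I$. The spaces $T_{z,v}$ form a bundle $T$ of rank $2m-1$ on $Z$. By (\ref{inj}) and $n<2m$, we get $n=2m-1$, and $T$ is trivial. The spaces $z\otimes\C^m$ and $R\otimes v$ meet in the line spanned by $z\otimes v$, so the Chern character of $T$ is
\[
me^x+me^y-e^{x+y}.
\]
Its linear term gives $x+y=0$, and its quadratic term then gives $mx^2=0$. By (\ref{ring}), $x^2\ne0$ when $m\ge3$. Hence $(m,n)=(2,3)$.

{\it Step 4: the case $s=m-1$.}
Here $m\ge3$. The assignment $[z]\mapsto\ker A(z)$ is a nonconstant holomorphic map $\PP^{m-1}\to\PP^{m-1}$. Such a map is given by forms of some degree $d\ge1$, and its generic fiber consists of $d^{m-1}$ points. Our map has linear fibers, because $A(z)v$ is linear in $z$. So $d=1$, and $\ker A(z)$ is spanned by $Jz$ for an invertible linear map $J:R\to\C^m$.

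If $\kappa$ is the product of the positive entries of the Schmidt vector, the adjugate of $M(z)$ satisfies
\[
\|Jz\|^2\,\big(\operatorname{adj}M(z)\big)_{11}=\kappa\,\|z\|^{2m-2}\,|(Jz)_1|^2.
\]
This is an identity of real polynomials in the real and imaginary parts of $z$. The positive definite quadratic form $\|Jz\|^2$ is irreducible over $\mathbb R$, and it does not divide the degenerate form $|(Jz)_1|^2$. It is therefore proportional to $\|z\|^2$. After rescaling, $J$ is unitary, and we use it to identify $R$ with $\C^m$.

Now $A(z)z=0$, so $A(z)v=B(z\wedge v)$ for a linear map $B:\Lambda^2\C^m\to\C^n$. We use the usual norm, for which $\|z\wedge v\|^2=\|z\|^2\|v\|^2-|\langle z,v\rangle|^2$. Since $M(z)\ge\lambda(\|z\|^2I-zz^\dagger)$ and $\V_z\perp z$, Step 2 applies with $z*v=z\wedge v$. For the rank two bundle $\mathcal S=\C z\oplus\C v$ on $Z$, the wedge product gives an exact sequence
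\[
0\longrightarrow\operatorname{Sym}^2\mathcal S\longrightarrow\mathcal S\otimes\C^m\longrightarrow T\longrightarrow0.
\]
So $T$ has rank $2m-3$, and (\ref{inj}) gives $2m-3\le n\le2m-1$. For $m=3$ and $m=4$ these are the last six pairs in (\ref{exc}).

It remains to exclude $m\ge5$. The bundle $D=\C^n/B(T)$ has rank at most two, so $c_3(D)=c_4(D)=0$. With $\alpha=x+y$ and $\beta=xy$, the exact sequence gives
\[
c(D)=c(T)^{-1}=\frac{(1+\alpha)(1+2\alpha+4\beta)}{(1+\alpha+\beta)^m}.
\]
Expanding, we find
\begin{align}
c_3(D)&=\alpha\Big[(m^2-6m+4)\,\beta-\frac{m(m^2-6m+5)}6\,\alpha^2\Big],\label{c3}\\
c_4(D)&=\frac{m(m-7)}2\,\beta^2+(\text{a multiple of }\alpha).\label{c4}
\end{align}

Write $z^\perp=\V\oplus\V'$ on $\PP^{m-1}$. Modulo $x^m$,
\[
c(\V)c(\V')=(1+x)^{-1}=\sum_{i=0}^{m-1}(-x)^i=\prod_{\zeta^m=1,\ \zeta\ne1}(1+\zeta x).
\]
The factors on the left are polynomials of degree at most $k$ and $m-1-k$. So their product equals the right side as a polynomial, and $c(\V)$ is a product of exactly $k$ of the factors $1+\zeta x$. Consequently $P$ is the product of the corresponding factors $y-\zeta x$. Fix one such $\zeta$. By (\ref{ring}), the substitution $y=\zeta x$ defines a ring homomorphism $H^*(Z;\C)\to\C[x]/(x^m)$. Since $m\ge5$, both $x^3$ and $x^4$ are nonzero in the target. Hence the polynomials (\ref{c3}) and (\ref{c4}) vanish at $\alpha=1+\zeta$, $\beta=\zeta$.

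If $\zeta=-1$, then $m$ is even, whereas (\ref{c4}) gives $m=7$. If $\zeta\ne-1$, then (\ref{c3}) gives
\[
m(m^2-6m+5)\,(2+\zeta+\zeta^{-1})=6(m^2-6m+4).
\]
For $m=5$ this reads $0=-6$. For $m\ge6$ it makes the algebraic integer $2+\zeta+\zeta^{-1}$ a rational number strictly between $0$ and $1$, which is impossible. Thus $m\le4$, and the proof is complete. \qed

\begin{thebibliography}{99}
\bibitem{DiV} D. P. DiVincenzo, C. A. Fuchs, H. Mabuchi, J. A. Smolin, A. Thapliyal and A. Uhlmann, Entanglement of assistance, Lecture Notes in Computer Science {\bf 1509}, 247 (1999).
\bibitem{Chi} E. Chitambar, A. Streltsov, S. Rana, M. N. Bera, G. Adesso and M. Lewenstein, Assisted distillation of quantum coherence, Phys. Rev. Lett. {\bf 116}, 070402 (2016).
\bibitem{GG} G. Gour and Y. Guo, Monogamy of entanglement without inequalities, Quantum {\bf 2}, 81 (2018).
\bibitem{l1} M.-J. Zhao, T. Ma, Q. Quan, H. Fan and R. Pereira, The $l_1$ norm of coherence of assistance, arXiv:2002.03823.
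\bibitem{ZPMF} M.-J. Zhao, R. Pereira, T. Ma and S.-M. Fei, Coherence of assistance and assisted maximally coherent states, Sci. Rep. {\bf 11}, 5935 (2021); arXiv:2103.08818.
\bibitem{LZCS} J. Liu, M.-J. Zhao, L. Chen and Y. Sun, Characterization of equal-entanglement subspaces, arXiv:2612.03033.
\bibitem{Yiu} P. Y. H. Yiu, Quadratic forms between spheres and the non-existence of sums of squares formulae, Math. Proc. Cambridge Philos. Soc. {\bf 100}, 493 (1986).
\bibitem{BW} V. Blakaj and M. M. Wolf, Transcendental properties of entropy-constrained sets, arXiv:2111.10363.
\bibitem{Wes} R. Westwick, Spaces of matrices of fixed rank, Linear Multilinear Algebra {\bf 20}, 171 (1987).
\bibitem{EM} Ph. Ellia and P. Menegatti, Spaces of matrices of constant rank and uniform vector bundles, Linear Algebra Appl. {\bf 507}, 474 (2016).
\bibitem{MS} J. W. Milnor and J. D. Stasheff, {\it Characteristic Classes} (Princeton University Press, 1974).
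\bibitem{BT} R. Bott and L. W. Tu, {\it Differential Forms in Algebraic Topology} (Springer, 1982).
\bibitem{Lov} L. Lov\'asz, Singular spaces of matrices and their application in combinatorics, Bol. Soc. Brasil. Mat. {\bf 20}, 87 (1989).
\bibitem{OSS} C. Okonek, M. Schneider and H. Spindler, {\it Vector Bundles on Complex Projective Spaces} (Birkh\"auser, 1980).
\end{thebibliography}

\end{document}
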